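\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hscale=0.7,vscale=0.75,centering]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{Z}_{\geq 0}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Ima}{Im}

\title{Claw-free graphs and positivity in the Jack and Macdonald bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

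\begin{document}

\begin{abstract}
The Stanley--Gasharov conjecture, that claw-free graphs have Schur positive chromatic symmetric functions, was recently disproved. Each claw-free graph is nevertheless positive in the Jack basis once the Jack parameter is large enough, so one may hope that a single parameter works for all of them. We prove that none does, and that the same holds for the Macdonald bases with $-1<q,t<1$. The counterexamples can be taken to be line graphs of bipartite graphs of arbitrarily large girth. They come from a Lorentzian quadratic form that appears in a matching polynomial. In the other direction, we prove that line graphs of multigraphs with no even cycle of length at least four are positive in the zonal basis, although they need not be Schur positive.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Positivity questions have accompanied the chromatic symmetric function
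\[
X_G(z)=\sum_{\kappa\text{ proper}}\ \prod_{v\in V(G)}z_{\kappa(v)}
\]
since Stanley introduced it in \cite{Stanley95}. Gasharov (\cite{Gasharov}) proved that $X_G$ is Schur positive when $G$ is a claw-free incomparability graph, and Hikita (\cite{Hikita}) proved that it is then $e$-positive. The Stanley--Gasharov conjecture (\cite{Stanley98}) predicted Schur positivity for every claw-free graph. One of its consequences, the real-rootedness of independence polynomials of claw-free graphs, is a theorem of Heilmann--Lieb (\cite{HL}) for line graphs and of Chudnovsky--Seymour (\cite{CS}) in general. Pawlowski (\cite{Pawlowski}) proved the conjecture for line graphs of forests, and subclasses defined by further forbidden subgraphs were studied in \cite{HHT}.

The conjecture is false. Matherne--Morales (\cite{MM}) and Prajapati (\cite{Prajapati}) found line graphs with twelve vertices in which $s_{3333}$ has a negative coefficient. This leaves the problem of what survives of it.

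The Jack polynomials $P^{(\alpha)}_\lambda$ give a natural way to ask this. They are the Schur functions at $\alpha=1$, and they tend to the monomial symmetric functions as $\alpha\to\infty$. A graph is claw-free if and only if all its induced subgraphs are positive in this basis for all large $\alpha$ (Proposition \ref{prop:large}). The conjecture asserted that one fixed parameter, $\alpha=1$, works for all claw-free graphs, and no finite list of examples can exclude a larger one. Nor can such a list exclude a repair by forbidding a few more subgraphs.

\begin{question}\label{q:main}
Is there a Jack or Macdonald basis in which every claw-free graph is positive? If not, does positivity hold after forbidding short induced cycles, or some other finite set of induced subgraphs?
\end{question}

The following example shows the mechanism we use.

\begin{example}\label{ex:intro}
Take the complete bipartite graph with parts $\{v_1,\ldots,v_6\}$ and $\{w_1,\ldots,w_8\}$, and attach a pendant edge to each $w_k$. Give the edges $v_iw_k$ nonnegative multiplicities so that each $v_i$ has degree $8$. In a proper edge coloring with $8$ colors, each color class covers every $v_i$. It therefore leaves exactly two vertices $w_k,w_l$ free to use their pendant edges.

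Now add the chromatic symmetric functions of all the resulting line graphs, with suitable positive weights, and restrict to $8$ variables. The sum is the coefficient of $u_1\cdots u_8$ in
\[
(z_1\cdots z_8)^6\prod_{i=1}^8F(z_i),\qquad F(z)=\frac1{28}\sum_{k<l}(1+u_kz)(1+u_lz).
\]
The polynomial $F$ has real roots for all real $u$. But we may compute modulo the squares $u_k^2$, and then, with $s=u_1+\cdots+u_8$,
\[
F(z)\equiv 1+\frac{sz}{4}+\frac{s^2z^2}{56}=(1+\gamma sz)(1+\overline\gamma sz),\qquad \gamma=\frac{\sqrt7+i}{8\sqrt7}.
\]
By the dual Cauchy identity, the coefficient of $s_{(7^8)}$ in the sum is
\[
8!\,h_8(\gamma,\overline\gamma)=8!\,\frac{\Ima\big((\sqrt7+i)^9\big)}{448^4}=-\frac{8!\cdot1280}{448^4}.
\]
So one of these line graphs, which have $56$ vertices, is not Schur positive.
\end{example}

Throughout, $P=\{P_\lambda\}$ denotes one of the following bases of the ring of symmetric functions over $\R$, and $\theta=\theta(P)$ is the number attached to it.
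\begin{itemize}
\item The Jack basis $P_\lambda^{(\alpha)}$ with $0<\alpha<\infty$. Here $\theta=\alpha$.
\item The Macdonald basis $P_\lambda(z;q,t)$ with $-1<q,t<1$. Here $\theta=1$.
\end{itemize}
The second family includes the Schur, Hall--Littlewood and $q$-Whittaker bases. We call $G$ \emph{$P$-positive} if $X_G$ is a nonnegative combination of the $P_\lambda$. Our main result answers the first part of Question \ref{q:main} in the negative.

\begin{theorem}\label{thm:main}
Let $n>2\theta(P)+2$ be an integer. For every sufficiently large $N$ there is a bipartite multigraph whose line graph $G$ has $(n-1)N$ vertices and independence number at most $n$, and for which the coefficient of $P_{((n-1)^N)}$ in $X_G$ is negative. In particular, for each of the bases above some claw-free graph is not $P$-positive.
\end{theorem}

Thus a Jack parameter that works for all claw-free graphs of independence number at most $n$ is at least $(n-2)/2$. We prove Theorem \ref{thm:main} in Sections \ref{sec:saturated} and \ref{sec:quadric}.

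The number $(n-2)/2$ is familiar from another problem. Scott--Sokal (\cite{ScottSokal}) showed, using the theory of Riesz distributions, that $e_2(u_1,\ldots,u_n)^{-\beta}$ with $\beta>0$ is completely monotone exactly when $\beta\geq(n-2)/2$. In the Jack case, the analytic step of our proof is a form of their necessary condition. We prove it directly, in a way that also covers the Macdonald case. The new point is that this obstruction occurs in chromatic symmetric functions of claw-free graphs.

The failure is not caused by short cycles. In Section \ref{sec:local} we modify the graphs of Theorem \ref{thm:main} so that they look locally like line graphs of forests.

\begin{theorem}\label{thm:girth}
For each basis $P$ and each integer $g\geq3$, there are graphs of both of the following kinds whose line graphs are not $P$-positive.
\begin{enumerate}
\item A simple bipartite graph of girth at least $g$.
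\item A bipartite multigraph whose underlying simple graph has maximum degree at most $3$ and girth at least $g$, and has its vertices of degree $3$ at distance at least $g$ from each other.
\end{enumerate}
\end{theorem}

Item (1) shows that forests cannot be replaced by graphs of large girth in Pawlowski's theorem. It also shows that forbidding the claw, the diamond, all odd holes and all holes shorter than $g$ does not force positivity in any of our bases. For an arbitrary finite set of forbidden subgraphs we obtain a necessary condition.

\begin{corollary}\label{cor:forbidden}
Let $\mathcal F$ be a finite set of graphs. Suppose that every claw-free graph with no induced subgraph in $\mathcal F$ is $P$-positive. Then $\mathcal F$ contains the line graph of a simple forest. It also contains the line graph of a multigraph whose underlying simple graph is a disjoint union of paths and subdivided claws.
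\end{corollary}

All these examples are built from even cycles. Our last result, proved in Section \ref{sec:zonal}, is that without even cycles a single Jack parameter does work for line graphs.

\begin{theorem}\label{thm:zonal}
Let $M$ be a multigraph whose underlying simple graph has no even cycle, or equivalently whose line graph $G$ has no even hole. Then $X_G$ is a nonnegative combination of the zonal polynomials $P_\lambda^{(2)}$.
\end{theorem}

Schur positivity fails in this class (Example \ref{ex:pentagon}). We do not obtain a full classification for the second part of Question \ref{q:main}, and we do not decide whether chordal claw-free graphs are Schur positive. These problems are discussed in Section \ref{sec:further}.

\section{Preliminaries}

Here we set up notation and recall the facts about symmetric functions that we need. Our reference is \cite[Chapter VI]{Macdonald}.

\subsection{Line graphs and matchings}
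Multigraphs are finite and have no loops. The line graph $L(M)$ has the edges of $M$ as vertices, two being adjacent when they share an endpoint. It is claw-free, that is, it has no induced $K_{1,3}$. A \emph{hole} is an induced cycle of length at least $4$. The holes of $L(M)$ correspond to the cycles of $M$ of length at least $4$.

Let $H$ be a simple graph and let $a\in\N^{E(H)}$. We write $H^a$ for the multigraph with $a_e$ parallel copies of each edge $e$, and we put $a!=\prod_ea_e!$. Given variables $x_e$, set
\[
\mu_k(x)=\sum_{m}\prod_{e\in m}x_e,
\]
where $m$ runs over the matchings of $H$ with $k$ edges. A proper edge coloring of $H^a$ determines a sequence of matchings of $H$, one for each color, in which $e$ occurs $a_e$ times. Each such sequence comes from $a!$ colorings. This gives the following case of an identity of Stanley (\cite{Stanley98}):
\begin{equation}\label{eq:stanley}
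\sum_{a}\frac{x^a}{a!}\,X_{L(H^a)}(z)=\prod_{i\geq1}\Big(\sum_{k\geq0}\mu_k(x)z_i^k\Big).
\end{equation}

\subsection{Jack and Macdonald polynomials}
The coefficients of $P_\lambda(z;q,t)$ have denominators that are products of factors $1-q^it^j$ with $i,j\geq0$ and $i+j>0$. So $P_\lambda(z;q,t)$ is defined for $-1<q,t<1$. Define the dual family $P^\vee$ and positive numbers $c_j$ by
\begin{align*}
P^\vee_\lambda&=P_\lambda^{(1/\alpha)},& c_j&=\frac{\alpha(\alpha+1)\cdots(\alpha+j-1)}{j!} &&\text{in the Jack case,}\\
P^\vee_\lambda&=P_\lambda(\,\cdot\,;t,q),& c_j&=\prod_{i=1}^{j}\frac{1-qt^{i-1}}{1-t^{i}} &&\text{in the Macdonald case.}
\end{align*}
In both cases there is a constant $C>0$ such that
\begin{equation}\label{eq:asymptotic}
c_j\sim Cj^{\theta-1}\qquad\text{as }j\to\infty.
\end{equation}

\begin{proposition}[{\cite[Chapter VI, Sections 2, 4, 5 and 10]{Macdonald}}]\label{prop:standard}
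The following statements hold.
\begin{enumerate}
\item We have $P_\lambda(z_1,\ldots,z_N)=0$ if $\lambda$ has more than $N$ parts. The remaining $P_\lambda(z_1,\ldots,z_N)$ form a basis of the symmetric polynomials in $N$ variables.
\item If $\lambda$ has at most $N$ parts, then $P_{\lambda+(1^N)}(z_1,\ldots,z_N)=z_1\cdots z_N\,P_\lambda(z_1,\ldots,z_N)$.
\item $\prod_{i,j}(1+z_iy_j)=\sum_\lambda P_\lambda(z)P^\vee_{\lambda'}(y)$, where $\lambda'$ is the transpose of $\lambda$.
\item $c_NP^\vee_{(N)}(y_1,y_2)=\sum_{j=0}^Nc_jc_{N-j}\,y_1^jy_2^{N-j}$.
\end{enumerate}
\end{proposition}

Write $R_{k,N}(f)$ for the coefficient of $P_{(k^N)}$ in $f$. By item (1), it depends only on $f(z_1,\ldots,z_N)$. Item (2) then gives the following lemma.

\begin{lemma}\label{lem:shift}
If $\widetilde f(z_1,\ldots,z_N)=\kappa\,(z_1\cdots z_N)^sf(z_1,\ldots,z_N)$ for a constant $\kappa$, then $R_{k+s,N}(\widetilde f)=\kappa\,R_{k,N}(f)$.
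\end{lemma}

\subsection{Large Jack parameters}
The next proposition restates Stanley's characterization of claw-free graphs by the types of their stable partitions (\cite{Stanley98}). It is used only to motivate Question \ref{q:main}.

\begin{proposition}\label{prop:large}
A claw-free graph is positive in the basis $P^{(\alpha)}$ for all sufficiently large $\alpha$. The claw is not positive in this basis for any $\alpha>0$.
\end{proposition}
\begin{proof}
Let $G$ be claw-free. Two color classes of a proper coloring induce a disjoint union of paths and even cycles. If one class is larger than the other, some path has one more vertex in the larger class. Exchanging the colors on this path lowers the larger size by one and raises the smaller size by one. Hence the partitions $\lambda$ for which $m_\lambda$ occurs in $X_G$ form a lower ideal $I$ in the dominance order.

By triangularity, only the $P_\lambda^{(\alpha)}$ with $\lambda\in I$ occur in $X_G$. As $\alpha\to\infty$ their coefficients tend to those of the $m_\lambda$, which are positive.

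For the claw we have $X_G=m_{31}+6m_{211}+24m_{1111}$, while $P^{(\alpha)}_{31}=m_{31}+\frac2{1+\alpha}m_{22}+\cdots$. So the coefficient of $P^{(\alpha)}_{22}$ is $-2/(1+\alpha)$.
\end{proof}

\section{Saturated edge colorings}\label{sec:saturated}

In this section we express a positive combination of rectangular coefficients through a single polynomial in two variables.

\begin{construction}\label{cons:H}
For $n\geq3$, let $H_n$ be the bipartite graph with vertices
\[
v_1,\ldots,v_{n-2},\qquad w_1,\ldots,w_n,\qquad \ell_1,\ldots,\ell_n,
\]
and with edges $v_iw_k$ and $w_k\ell_k$ for all $i$ and $k$. For $N\geq1$ and $\beta\in\N^n$, let $A_N(\beta)$ be the finite set of all $a\in\N^{E(H_n)}$ such that each $v_i$ has degree $N$ in $H_n^a$ and each edge $w_k\ell_k$ has multiplicity $\beta_k$.
\end{construction}

Every edge of $H_n$ contains some $w_k$. Hence $L(H_n^a)$ has independence number at most $n$.

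For $u\in\R^n$, define
\begin{equation}\label{eq:gamma}
\overline u=\frac1n\sum_{k=1}^nu_k,\qquad
\sigma(u)=\bigg(\frac{\sum_{k}(u_k-\overline u)^2}{n(n-1)}\bigg)^{1/2},\qquad
\gamma_\pm(u)=\overline u\pm\sigma(u).
\end{equation}
Then $\gamma_++\gamma_-=2e_1(u)/n$ and
\[
\gamma_+\gamma_-=\frac{e_1(u)^2}{n^2}-\frac{n\sum_ku_k^2-e_1(u)^2}{n^2(n-1)}=\frac{2e_2(u)}{n(n-1)}.
\]
In other words,
\begin{equation}\label{eq:quadratic}
\sum_{k<l}(1+u_kz)(1+u_lz)=\binom n2(1+\gamma_+z)(1+\gamma_-z).
\end{equation}
It follows that
\begin{equation}\label{eq:fN}
f_N(u):=\sum_{j=0}^Nc_jc_{N-j}\,\gamma_+(u)^j\gamma_-(u)^{N-j},
\end{equation}
being symmetric in $\gamma_+$ and $\gamma_-$, is a homogeneous polynomial of degree $N$ in $u_1,\ldots,u_n$.

\begin{proposition}\label{prop:average}
For every $\beta\in\N^n$ with $\sum_k\beta_k=N$, we have
\[
\sum_{a\in A_N(\beta)}\frac1{a!}\,R_{n-1,N}\big(X_{L(H_n^a)}\big)=\frac{(n!/2)^N}{c_N}\,[u^\beta]f_N(u).
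\]
\end{proposition}
\begin{proof}
Restrict Equation \eqref{eq:stanley} to the variables $z_1,\ldots,z_N$, and keep only the monomials $x^a$ for which every $v_i$ has degree $N$. A matching covers each vertex at most once. On the right hand side we therefore keep, in each of the $N$ factors, exactly the matchings that cover all the $v_i$.

Such a matching is given by three choices: the pair $\{w_k,w_l\}$ of vertices not matched to any $v_i$, one of the $(n-2)!$ bijections between the $v_i$ and the remaining $w$'s, and a subset of $\{w_k\ell_k,w_l\ell_l\}$. Set $x_{v_iw_k}=1$ and $x_{w_k\ell_k}=u_k$. Using Equation \eqref{eq:quadratic}, we get
\begin{align*}
\sum_{\beta\in\N^n} u^\beta\sum_{a\in A_N(\beta)}\frac{X_{L(H_n^a)}(z_1,\ldots,z_N)}{a!}
&=\prod_{i=1}^N\Big((n-2)!\,z_i^{n-2}\sum_{k<l}(1+u_kz_i)(1+u_lz_i)\Big)\\
&=\Big(\frac{n!}2\Big)^N(z_1\cdots z_N)^{n-2}\prod_{i=1}^N(1+\gamma_+z_i)(1+\gamma_-z_i).
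\end{align*}
By items (3) and (4) of Proposition \ref{prop:standard}, the coefficient of $P_{(1^N)}$ in the last product is $P^\vee_{(N)}(\gamma_+,\gamma_-)=f_N(u)/c_N$. Now apply Lemma \ref{lem:shift} with $k=1$ and $s=n-2$, and take the coefficient of $u^\beta$.
\end{proof}

\section{The Lorentzian quadric}\label{sec:quadric}

We now show that $f_N$ has a negative coefficient. The roots $\gamma_+$ and $\gamma_-$ meet at $u=(1,\ldots,1)$, and their difference is a Euclidean norm in the $n-1$ transverse directions. If the coefficients of $f_N$ were nonnegative, this would produce a probability measure on a ball whose variance is too large for that ball.

\begin{lemma}\label{lem:beta}
Let $J_N$ be a random element of $\{0,\ldots,N\}$ that equals $j$ with probability proportional to $c_jc_{N-j}$. Then $2J_N/N-1$ converges in distribution to a random variable $T$ with $|T|\leq1$ and $\E\,T^2=1/(2\theta+1)$.
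\end{lemma}
\begin{proof}
Fix $0<\varepsilon<1/2$. By Equation \eqref{eq:asymptotic}, uniformly for $y=j/N\in[\varepsilon,1-\varepsilon]$ we have
\[
c_jc_{N-j}\sim C^2N^{2\theta-2}\,y^{\theta-1}(1-y)^{\theta-1}.
\]
For $N\geq1/\varepsilon$, the remaining terms add up to $O(\varepsilon^\theta N^{2\theta-1})$, with a constant that does not depend on $\varepsilon$. So $J_N/N$ converges to the beta distribution with parameters $(\theta,\theta)$. This distribution has mean $1/2$ and variance $1/(8\theta+4)$.
\end{proof}

\begin{proposition}\label{prop:negative}
If $f_N$ has nonnegative coefficients for infinitely many $N$, then $n\leq2\theta+2$.
\end{proposition}
\begin{proof}
Let $W=\{\xi\in\R^n;\ \sum_k\xi_k=0\}$, with its Euclidean norm, and put $\rho=(n(n-1))^{-1/2}$. Then $\sigma(\xi)=\rho|\xi|$ for $\xi\in W$.

We have $f_N(1,\ldots,1)=\sum_jc_jc_{N-j}>0$. For each $N$ as in the statement, choose $\beta\in\N^n$ at random with probability $[u^\beta]f_N/f_N(1,\ldots,1)$, and set
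\[
V_N=\frac\beta N-\Big(\frac1n,\ldots,\frac1n\Big).
\]
These random vectors lie in a fixed compact subset of $W$. After passing to a subsequence, they converge in distribution to a random vector $V\in W$.

Fix $\xi\in W$ and take $u_k=e^{\xi_k/N}$. Then $\overline u=1+O(N^{-2})$. Since $\sigma$ is a seminorm that vanishes at $(1,\ldots,1)$, we also have $\sigma(u)=\rho|\xi|/N+O(N^{-2})$. Therefore, uniformly in $0\leq j\leq N$,
\[
\gamma_+(u)^j\gamma_-(u)^{N-j}=\exp\Big(\rho|\xi|\Big(\frac{2j}N-1\Big)+O(N^{-1})\Big).
\]
By Equation \eqref{eq:fN} and Lemma \ref{lem:beta},
\[
\E\,e^{\langle\xi,V\rangle}=\lim_N\frac{f_N(e^{\xi_1/N},\ldots,e^{\xi_n/N})}{f_N(1,\ldots,1)}=\E\,e^{\rho|\xi|T}.
\]
This holds for all positive multiples of $\xi$, and the random variables are bounded. So for every unit vector $\xi\in W$, the variable $\langle\xi,V\rangle$ has the same distribution as $\rho T$.

In particular $\langle\xi,V\rangle\leq\rho$ almost surely. Letting $\xi$ run through a countable dense set of unit vectors, we find that $|V|\leq\rho$ almost surely. On the other hand, for an orthonormal basis $\xi^{(1)},\ldots,\xi^{(n-1)}$ of $W$,
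\[
\E\,|V|^2=\sum_{i=1}^{n-1}\E\,\langle\xi^{(i)},V\rangle^2=\frac{(n-1)\rho^2}{2\theta+1}.
\]
Hence $n-1\leq2\theta+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $n>2\theta+2$, we have $n\geq3$. By Proposition \ref{prop:negative}, for every sufficiently large $N$ there is $\beta$ with $\sum_k\beta_k=N$ and $[u^\beta]f_N<0$. By Proposition \ref{prop:average}, some $a\in A_N(\beta)$ satisfies $R_{n-1,N}(X_{L(H_n^a)})<0$. The multigraph $H_n^a$ is bipartite and has $(n-2)N+N$ edges, and its line graph has independence number at most $n$.
\end{proof}

\begin{remark}
For every Macdonald basis, and so for the Schur basis, we may take $n=5$. For $\alpha<1/2$ we may take $n=3$. The graph $H_3$ is a tree, so even line graphs of trees with multiple edges fail to be positive when $\alpha<1/2$.
\end{remark}

\section{Local modifications}\label{sec:local}

This section contains the proofs of Theorem \ref{thm:girth} and Corollary \ref{cor:forbidden}. We fix the number $N\geq2$ of colors and use two standard operations from the theory of matchings and edge colorings. Each of them multiplies $X_{L(M)}(z_1,\ldots,z_N)$ by a positive constant and a power of $z_1\cdots z_N$.

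\begin{lemma}\label{lem:insert}
Let $vw$ be an edge of a multigraph $M$. Let $B$ be an $N$-regular bipartite graph with $2s$ vertices, disjoint from $M$, and let $pp'$ be an edge of $B$. Form $M'$ from $M\sqcup B$ by replacing the edges $vw$ and $pp'$ with $vp$ and $p'w$. Then there is $\kappa>0$ such that
\[
X_{L(M')}(z_1,\ldots,z_N)=\kappa\,(z_1\cdots z_N)^s\,X_{L(M)}(z_1,\ldots,z_N).
\]
If $M$ is bipartite, so is $M'$.
\end{lemma}
\begin{proof}
Consider a proper coloring of the edges of $M'$ with $N$ colors. Every vertex of $B$ meets every color. The edges of $B-pp'$ of a given color therefore form a matching that misses $p$ if and only if $vp$ has that color, misses $p'$ if and only if $p'w$ has that color, and covers all other vertices of $B$. The two sides of $B$ have the same size, and $p$ and $p'$ lie on opposite sides. So $vp$ and $p'w$ have the same color.

Thus colorings of $M'$ correspond to pairs consisting of a coloring of $M$ and a coloring of $B$ in which $vw$ and $pp'$ have the same color. The weight of a coloring of $M'$ is the product of the two weights, and each coloring of $B$ has weight $(z_1\cdots z_N)^s$. The number $\kappa$ of colorings of $B$ with a prescribed color on $pp'$ does not depend on that color. It is positive by K\H{o}nig's edge coloring theorem.

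For the last statement, put $p$ on the side of $w$ and $p'$ on the side of $v$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $D$ be a set of $d\leq N$ edges at a vertex $v$ of a multigraph $M$. Form $M'$ by adding two vertices $v',v''$, moving the endpoint $v$ of each edge of $D$ to $v''$, and adding $d$ parallel edges $vv'$ and $N-d$ parallel edges $v'v''$. Then
\[
X_{L(M')}(z_1,\ldots,z_N)=d!\,(N-d)!\,z_1\cdots z_N\,X_{L(M)}(z_1,\ldots,z_N).
\]
If $M$ is bipartite, so is $M'$.
\end{lemma}
\begin{proof}
The vertices $v'$ and $v''$ have degree $N$. So the edges $v'v''$ receive the colors that are missing from $D$, and the edges $vv'$ receive the colors of $D$. The coloring is then proper at $v$ exactly when it induces a proper coloring of $M$ at $v$. The new edges can be colored in $d!\,(N-d)!$ ways, and they use each color once. For the last statement, put $v''$ on the side of $v$ and $v'$ on the other side.
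\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:girth}]
Theorem \ref{thm:main} gives integers $k$ and $N\geq2$ and a bipartite multigraph $M$ with $R_{k,N}(X_{L(M)})<0$. In particular $X_{L(M)}(z_1,\ldots,z_N)\neq0$, so all vertices of $M$ have degree at most $N$. By Lemma \ref{lem:shift}, the two operations above preserve the existence of a negative coefficient indexed by a rectangle with $N$ rows.

For item (1), choose a simple $N$-regular bipartite graph $B$ of girth at least $g$. We may take the bipartite double cover of a regular graph of large girth, which exists by \cite{ErdosSachs}. Apply Lemma \ref{lem:insert} to every edge of $M$, each time with a new copy of $B$. The result is simple and bipartite. A cycle in it either lies in a copy of $B-pp'$ or contains a path from $p$ to $p'$ in such a copy. Such a path has length at least $g-1$, so the girth is at least $g$.

For item (2), suppose that a vertex $v$ has at least four distinct neighbors. Apply Lemma \ref{lem:split} to the set of all edges from $v$ to two of them. The number of neighbors of $v$ drops by one, the new vertices have at most three neighbors, and the other vertices keep their number of neighbors. Repeating this, we reach a multigraph whose underlying simple graph has maximum degree at most $3$.

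Next, for adjacent vertices $v$ and $w$, apply Lemma \ref{lem:split} to the set of all edges between them. In the underlying simple graph, this replaces the edge $vw$ by a subgraph of the path $v,v',v'',w$. Repeat with the pair $v'',w$, and so on, for $g$ steps in all. Doing this for every edge gives a multigraph as in item (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:forbidden}]
Choose $g\geq3$ larger than the number of vertices of every graph in $\mathcal F$, and let $M$ be as in item (1) or item (2) of Theorem \ref{thm:girth}. The graph $L(M)$ is claw-free and not $P$-positive, so it has an induced subgraph in $\mathcal F$. This subgraph is $L(M_0)$, where $M_0\subset M$ has fewer than $g$ edges. In the first case $M_0$ is a simple forest. In the second case its underlying simple graph is a forest of maximum degree at most $3$, with at most one vertex of degree $3$ in each component.
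\end{proof}

\section{Multigraphs without even cycles}\label{sec:zonal}

We prove Theorem \ref{thm:zonal} by writing each zonal coefficient as a sum of squares.

The unitary group $U(2r)$ acts on complex skew-symmetric $2r\times2r$ matrices by $S\mapsto USU^{\mathsf T}$. Every $S$ is equivalent to a block diagonal matrix with blocks $\left(\begin{smallmatrix}0&s_i\\-s_i&0\end{smallmatrix}\right)$, where $s_1,\ldots,s_r\geq0$ are unique up to order. Put $\gamma(S)=(s_1^2,\ldots,s_r^2)$.

The polynomial functions of $S$ split into irreducible $U(2r)$-modules indexed by the partitions with at most $r$ parts. Their reproducing kernels are given by the spherical polynomials of the cone of quaternionic Hermitian matrices, which are Jack polynomials with parameter $1/2$. We use this in the following form.

\begin{proposition}[{\cite[Section 3]{FK}, \cite{Macdonald87}}]\label{prop:kernel}
For each partition $\nu$ with at most $r$ parts, there are finitely many polynomials $\phi_j$ in the entries of $S$, with complex coefficients, such that
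\[
P^{(1/2)}_\nu(\gamma(S))=\sum_j|\phi_j(S)|^2
\]
for all complex skew-symmetric $2r\times 2r$ matrices $S$.
\end{proposition}

Let $H$ be a simple graph on $\{1,\ldots,2r\}$. For $y\in\C^{E(H)}$, let $S(y)$ be the skew-symmetric matrix whose $(i,j)$ entry, for $i<j$, is $y_{ij}$ if $ij$ is an edge and $0$ otherwise. The next lemma is a weighted form of a known fact about skew-adjacency matrices (see \cite{Cavers}).

\begin{lemma}\label{lem:pfaffian}
If $H$ has no even cycle, then $e_k(\gamma(S(y)))=\mu_k(x)$ for all $k$, where $x_e=|y_e|^2$.
\end{lemma}
\begin{proof}
View $S$ as an element $\omega\in\bigwedge^2\C^{2r}$. The coordinates of $\omega^k/k!$ are the principal Pfaffians $\Pf(S_I)$ with $|I|=2k$, and its norm is invariant under $U(2r)$. Computing the norm in the block diagonal form gives
\[
e_k(\gamma(S))=\sum_{|I|=2k}|\Pf(S_I)|^2.
\]
The union of two distinct perfect matchings of $I$ contains an even cycle. So $I$ has at most one perfect matching in $H$. Hence $|\Pf(S(y)_I)|^2$ is the weight of that matching if it exists, and is zero otherwise.
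\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zonal}]
Write $M=H^a$, where $H$ is simple and has no even cycle. After adding an isolated vertex if needed, $H$ has $2r$ vertices. Fix a partition $\lambda$. For $b\in\N^{E(H)}$, let $d_b$ be the coefficient of $P^{(2)}_\lambda$ in $X_{L(H^b)}$. By Lemma \ref{lem:pfaffian}, at $x_e=|y_e|^2$ the right hand side of Equation \eqref{eq:stanley} equals $\prod_{i,j}(1+z_i\gamma_j(S(y)))$. By item (3) of Proposition \ref{prop:standard},
\[
\sum_b\frac{d_b}{b!}\,|y^b|^2=P^{(1/2)}_{\lambda'}(\gamma(S(y))).
\]
If $\lambda'$ has more than $r$ parts, the right hand side vanishes and so $d_a=0$. Otherwise, Proposition \ref{prop:kernel} writes it as $\sum_j|\phi_j(S(y))|^2$. Expand $\phi_j(S(y))=\sum_b\phi_{j,b}\,y^b$ and average over the arguments of the $y_e$. The left hand side does not change, and the right hand side becomes $\sum_b\sum_j|\phi_{j,b}|^2\,|y^b|^2$. Comparing coefficients, we get
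\[
d_a=a!\sum_j|\phi_{j,a}|^2\geq0.\qedhere
\]
\end{proof}

We close the section with one of the counterexamples of \cite{MM}. It shows that Theorem \ref{thm:zonal} is false in the Schur basis.

\begin{example}\label{ex:pentagon}
Let $M$ be a $5$-cycle with a pendant edge at one vertex $p$ and a triangle attached at each of the two neighbors of $p$ on the cycle. It has $12$ edges and no even cycle.

Use four colors. Let $i_1,\ldots,i_5$ be the colors along the cycle, with $i_2$ and $i_3$ meeting at $p$, and let $j$ be the color of the pendant edge. Summing over the colorings of the two triangles gives
\[
X_{L(M)}(z_1,\ldots,z_4)=4(z_1z_2z_3z_4)^2\sum(z_{i_1}+z_{i_2})(z_{i_3}+z_{i_4})z_{i_5}z_j,
\]
where the sum is over the proper choices of $i_1,\ldots,i_5,j$.

On symmetric quartics in four variables, the coefficient of $s_{1111}$ is given by the linear functional that sends the monomials of types $1111$, $211$, $22$, $31$, $4$ to $1$, $-\frac14$, $\frac16$, $\frac16$, $-\frac14$, respectively. By symmetry we may fix $(i_2,i_3,j)=(1,2,3)$ and multiply by $24$. With rows indexed by $i_1=2,3,4$ and columns by $i_4=1,3,4$, the contributions are
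\[
\begin{pmatrix}
4/3&-1/3&-1/3\\
-1/3&1/3&-1/3\\
-1/3&-1/3&-1/12
\end{pmatrix}.
\]
They add up to $-5/12$, so the coefficient of $s_{3333}$ in $X_{L(M)}$ is $-40$.
\end{example}

\section{Further directions}\label{sec:further}

\subsection{Bounded independence number}
In Theorem \ref{thm:main}, larger Jack parameters require a larger bound on the independence number.

\begin{question}
For fixed $n$, is there a finite $\alpha$ such that every claw-free graph of independence number at most $n$ is positive in the basis $P^{(\alpha)}$? If so, can $\alpha$ be taken linear in $n$?
\end{question}

For the Macdonald bases with $-1<q,t<1$ the answer is already negative at $n=5$.

\subsection{Holes}
Theorem \ref{thm:girth} shows that forbidding finitely many hole lengths does not help. Theorem \ref{thm:zonal} shows that, for line graphs, forbidding all even lengths does.

\begin{question}
Is every claw-free graph with no even hole positive in the zonal basis? Is every chordal claw-free graph Schur positive?
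\end{question}

\subsection{Finitely many forbidden subgraphs}
The condition in Corollary \ref{cor:forbidden} is not sufficient. It is satisfied by $\mathcal F=\{K_5\}$, but the line graph in Example \ref{ex:pentagon} contains no $K_5$ and is not Schur positive.

\begin{question}
For which finite sets $\mathcal F$ is there a Jack basis in which all claw-free graphs with no induced subgraph in $\mathcal F$ are positive?
\end{question}

\end{document}
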